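# The Aged Arcsine Law Solved: Explicit Multi-Time Statistics of the Occupation Time in Jump Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The arcsine law gives the time a random walk spends on one side of the origin when it is watched from the start. If the observation begins later, the law ages. For Lévy flights, the aged density has so far been known only through an integral equation that had to be solved numerically. In this Letter we solve it for every stability index and asymmetry. The density is a single integral of the Wiener–Hopf phase, and we prove that it is the local limit of the discrete distribution. For symmetric flights of index $2/3, 2/5, 2/7,\dots$ it is an elementary function. We also obtain the joint density at two times, the exact joint distribution at any number of times, and a strong-aging law that does not depend on the asymmetry.

---

The time that a fluctuating signal spends above a threshold is one of the simplest probes of its memory. For Brownian motion started at the threshold, Lévy [1] found that the corresponding fraction $s$ of the observation time has density

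$$
\frac{1}{\pi\sqrt{s(1-s)}} . \tag{1}
$$

Sparre Andersen and Spitzer [2,3] extended this law to jump processes $X_{n+1}=X_n+\eta_n$, with $X_0=0$ and independent jumps of density $p$. Their results concern the occupation time $T_n=\sum_{k=1}^n \mathbf 1_{X_k\ge0}$ at one time $n$.

Aging requires at least two times. When the sign changes form a renewal process, the correlations were computed by Godrèche and Luck [4], and the law of $T_{n+n'}-T_n$ by Akimoto *et al.* [5]. Lévy flights overshoot the origin and fall outside this class. Plaud and Bénichou [6] recently derived two-time generating functions for general jump processes. In the scaling limit they extracted the Dirac peaks, the edge exponents, the second moment and the autocorrelation. Their central result characterizes the aged density by an integral equation, Eq. (16) of Ref. [6]. Outside the Brownian case, they solve it numerically.

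Here we find the solution and go beyond two times. More precisely, we obtain:

1. the exact joint distribution of the occupation times in any number of windows, for any jump density;
2. the aged density as one convergent integral, together with a local limit theorem;
3. elementary expressions for an infinite family of Lévy flights, and the limit law under strong aging;
4. the full joint density at two times in the scaling limit.

We start from the identity of Wendel and Port for the order statistics of a walk [7,8], which Dassios and others used to study quantiles over a single interval [9,10]. Laplace transforms for a single interval were also obtained by Wu, Zhou and Yu [11]. We chain the identity across windows and use self-similarity to eliminate the transforms in time. The technical steps are proved in the Supplemental Material (SM) below.

***Joint Statistics at Any Number of Times.*** Cut time into $J$ consecutive windows of $n_1,\dots,n_J$ steps. Let $\tau_j$ be the occupation time of window $j$. For $0\le t_j<n_j$, let $Y_j$ be the $(t_j+1)$-th largest position in that window. Then $\tau_j\le t_j$ exactly when $Y_j<0$.

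Write $\tilde p(k)=\langle e^{ik\eta}\rangle$, $M_n=\max_{0\le l\le n}X_l$, $X^+=\max(X,0)$ and $X^-=\min(X,0)$. The function $\mu_n(k,k')=\langle e^{ikM_n+ik'(X_n-M_n)}\rangle$ is given by Spitzer's identity [3],

$$
\sum_{n\ge0}\xi^n\mu_n(k,k')=\exp\sum_{l\ge1}\frac{\xi^l}{l}\big\langle e^{ikX_l^++ik'X_l^-}\big\rangle . \tag{2}
$$

Let $Q$ be the $(t+1)$-th largest of $X_0,\dots,X_N$. The Wendel–Port identity [7–10] states that $(Q,X_N)$ has the law of $(M_{N-t}+\min_{l\le t}X'_l,\;X_{N-t}+X'_t)$, where $X'$ is an independent copy of $X$. Reversing time in $X'$ gives

$$
\big\langle e^{ikQ+ik'(X_N-Q)}\big\rangle=\mu_{N-t}(k,k')\,\mu_t(k',k). \tag{3}
$$

The positions in window $j$ consist of one jump followed by a walk of $n_j-1$ steps. Let $Q_j$ be the order statistic of that walk, and $R_j$ its endpoint minus $Q_j$. Then $Y_j-Y_{j-1}$ is the sum of $R_{j-1}$, the jump and $Q_j$, with $Y_0=R_0=0$. Different windows have independent increments. Hence, with $k_j=l_j+\dots+l_J$ and $k_{J+1}=0$,

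$$
\chi(\mathbf l)\equiv\big\langle e^{i\sum_j l_jY_j}\big\rangle=\prod_{j=1}^J\tilde p(k_j)\,\mu_{n_j-1-t_j}(k_j,k_{j+1})\,\mu_{t_j}(k_{j+1},k_j). \tag{4}
$$

The $Y_j$ have no atoms, so Fourier inversion gives the exact $J$-time distribution:

$$
\mathbb P(\tau_1\le t_1,\dots,\tau_J\le t_J)=\lim_{\epsilon\downarrow0}\int_{\mathbb R^J}\chi(\mathbf l)\prod_{j=1}^J\frac{e^{-\epsilon l_j^2}\,dl_j}{2\pi(\epsilon-il_j)} . \tag{5}
$$

To leave window $j$ unconstrained, set $l_j=0$ and drop its integral. The number of integrations does not grow with the lengths of the windows.

***Scaling limit.*** As in Ref. [6], and after a choice of length unit, assume that

$$
\tilde p(k)\underset{k\to0}{=}1-\Psi(k)+o(|k|^\alpha),\qquad \Psi(k)=|k|^\alpha(1-i\tilde\beta\,\mathrm{sgn}\,k). \tag{6}
$$

The rescaled walk then converges to the stable process $Z$ with $\langle e^{ikZ_x}\rangle=e^{-x\Psi(k)}$ [12]. Set

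$$
w=1-i\tilde\beta,\qquad \rho=\mathbb P(Z_1>0)=\frac12+\frac{\arctan\tilde\beta}{\pi\alpha},\qquad \rho_+=\rho,\quad\rho_-=1-\rho .
$$

We exclude only the monotone limits $\rho=0,1$, where the occupation fraction is deterministic.

Let $\overline Z_x$ and $\underline Z_x$ be the running supremum and infimum, and put $m_+(x)=\langle e^{i\overline Z_x}\rangle$ and $m_-(x)=\langle e^{i\underline Z_x}\rangle$. The Wiener–Hopf factors $\phi_\pm(z)=z\int_0^\infty e^{-zx}m_\pm(x)\,dx$ are known [13–15]. They depend on a single phase:

$$
\phi_\pm(z)=\frac{\sqrt z}{\sqrt{z+w}}\,e^{\pm i\theta(z)},\qquad
\theta(z)=\frac1{2\pi}\,\mathrm{PV}\!\!\int_{-\infty}^{\infty}\frac{\log[1+\Psi(k)/z]}{k(k-1)}\,dk . \tag{7}
$$

Roots and logarithms take their principal values. The phase is analytic for $|\arg z|<\pi-|\arg w|$. Let $\mathcal C$ be a contour in this sector that passes to the right of the origin, with both ends on rays in the left half-plane. Then

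$$
m_\pm(x)=\int_{\mathcal C}\frac{dz}{2\pi i}\,e^{zx}\frac{\phi_\pm(z)}{z},\qquad
g_\pm(x)\equiv\int_{\mathcal C}\frac{dz}{2\pi i}\,e^{zx}\frac{\phi_\pm(z)}{z^{\rho_\pm}} . \tag{8}
$$

The functions $g_\pm$ will enter the two-time law.

Now let $L\to\infty$ with $n_j/L\to\ell_j$ and $t_j/L\to u_j\in(0,\ell_j)$. The functional limit theorem [12] shows that Eqs. (4) and (5) hold for the limit law, with $\tilde p$ replaced by $1$ and $\mu_{xL}$ replaced by

$$
\mu(x;k,k')=\int_{\mathcal C}\frac{dz}{2\pi i z}\,e^{zx}\phi_+(z;k)\,\phi_-(z;k').
$$

Here $\phi_\pm(z;k)=\phi_\pm(z/k^\alpha)$ for $k>0$, $\phi_\pm(z;0)=1$ and $\phi_\pm(z;-k)=\overline{\phi_\pm(\bar z;k)}$. The limiting $Y_j$ have no atoms because $\overline Z_x$ has none [16]. Every multi-time distribution is therefore a quadrature in $\theta$.

***Aged occupation-time distribution.*** Let $\tau=T_{n+n'}-T_n$. Write $m^+_j=\mu_j(k,0)$, $m^-_j=\mu_j(0,k)$ and $d_j^\pm=m_j^\pm-m_{j-1}^\pm$. By Eq. (4), $\mathbb P(\tau\le t)$ is the probability that a variable with characteristic function $\tilde p^{\,n+1}m^+_{n'-1-t}m^-_t$ is negative. We apply the Gil-Pelaez inversion formula [17] at $t$ and at $t-1$. For $0<t<n'$ and $t'=n'-t$, the difference is

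$$
\mathbb P(\tau=t)=\frac1\pi\int_0^\infty\frac{dk}{k}\,\mathrm{Im}\Big\{\tilde p^{\,n+1}\big[d^+_{t'}\,m^-_{t-1}-m^+_{t'-1}\,d^-_t\big]\Big\}. \tag{9}
$$

Suppose that $p$ is bounded. Let $n'\to\infty$ with $n/n'\to r\in(0,\infty)$ and $t/n'\to s\in(0,1)$, and write $\bar s=1-s$. We prove in SM B the local limit theorem

$$
n'\,\mathbb P(\tau=t)\longrightarrow f_{\rm reg}(s,r)=\frac1{\pi\alpha}\,\mathrm{Im}\int_0^\infty dx\,e^{-rwx}\,W_s(x), \tag{10}
$$

where

$$
W_s(x)=m_+'(\bar sx)\,m_-(sx)-m_+(\bar sx)\,m_-'(sx). \tag{11}
$$

Self-similarity has turned the Fourier variable into a time, $x=n'k^\alpha$. Equation (10) is thus the Laplace transform of a product of functions whose own transforms are known. Parseval's formula (SM C) then gives our main result:

$$
\boxed{\;f_{\rm reg}(s,r)=\frac{1}{2\pi^2\alpha\,s\bar s}\;\mathrm{Im}\int_{-\infty}^{\infty}dy\;\frac{(z-z')\,\big[e^{i(\theta(z)-\theta(z'))}-1\big]}{\sqrt z\,\sqrt{z+w}\,\sqrt{z'}\,\sqrt{z'+w}}\;} \tag{12}
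$$

with

$$
z=\frac{rw/2+iy}{\bar s},\qquad z'=\frac{rw/2-iy}{s}.
$$

The integral converges absolutely. For symmetric classes ($w=1$) it reads

$$
f_{\rm reg}(s,r)=\frac{1}{2\pi^2\alpha\,s\bar s}\int_{-\infty}^{\infty}dy\;\frac{(z-z')\,\sin[\theta(z)-\theta(z')]}{\sqrt z\,\sqrt{1+z}\,\sqrt{z'}\,\sqrt{1+z'}},\qquad
\theta(z)=\frac1\pi\,\mathrm{PV}\!\!\int_0^\infty\frac{\log(1+k^\alpha/z)}{k^2-1}\,dk . \tag{13}
$$

The complete limit law of $\tau/n'$ is $f=q_0\,\delta(s)+q_1\,\delta(1-s)+f_{\rm reg}$, where (SM D)

$$
q_0(r)=\frac1{\pi\alpha}\int_0^r\frac{dv}{v}\,\mathrm{Im}\,\phi_+(vw),\qquad
q_1(r)=-\frac1{\pi\alpha}\int_0^r\frac{dv}{v}\,\mathrm{Im}\,\phi_-(vw). \tag{14}
$$

Three remarks are in order. (i) The integral equation of Ref. [6] is the Laplace transform of this same limit law, so Eqs. (12) and (14) are its solution. (ii) For $w=1$, Eq. (14) reproduces the Dirac weights already found in Ref. [6]. (iii) Equation (10) controls each individual probability $\mathbb P(\tau=t)$ in the bulk. This is stronger than the convergence in distribution that follows from the scaling of generating functions.

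***Elementary aged laws.*** Take $\tilde\beta=0$ and $\alpha=2/(2N+1)$, with $N=0,1,2,\dots$ Doney's formula [14] makes $\phi_\pm$ rational in $\sqrt z$, and the last integration can be carried out (SM E). For $0\le j\le N$ define

$$
b_j=-ie^{i\pi\alpha j},\qquad a_j=\frac{\prod_{l=1}^N(\bar b_l-b_j)}{\prod_{0\le l\le N,\;l\ne j}(b_l-b_j)} .
$$

Then

$$
f_{\rm reg}(s,r)=\frac1{\pi\alpha}\,\mathrm{Im}\sum_{j,l=0}^N a_j\bar a_l\,F(b_j,\bar b_l),\qquad
q_0=q_1=\frac2{\pi\alpha}\,\mathrm{Im}\sum_{j=0}^Na_j\log\Big(1+\frac{\sqrt r}{b_j}\Big), \tag{15}
$$

where

$$
F(b,c)=\frac{b^2-c^2+\dfrac{c\,(r-b^2)}{\sqrt s}\Lambda(b\sqrt{\bar s})-\dfrac{b\,(r-c^2)}{\sqrt{\bar s}}\Lambda(c\sqrt s)}{r-\bar sb^2-sc^2},\qquad
\Lambda(\sqrt r\cos\omega)=\frac{2\omega}{\pi\sqrt r\,\sin\omega}. \tag{16}
$$

Here $|\mathrm{Re}\,\omega|\le\pi/2$, and the zeros of the denominators are removable.

For $N=0$ this gives $f_{\rm reg}=\frac1{2\pi}\{[s(r+\bar s)]^{-1/2}+[\bar s(r+s)]^{-1/2}\}$, which is the Brownian law of Ref. [5]. The first Lévy flight in the family has $\alpha=2/3$, for which

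$$
f_{\rm reg}=\frac1{2\pi}\,\mathrm{Im}\Big[F(-i,i)+F(e^{i\pi/6},e^{-i\pi/6})+e^{-i\pi/3}F(-i,e^{-i\pi/6})+e^{i\pi/3}F(e^{i\pi/6},i)\Big]. \tag{17}
$$

The first term is the Brownian law, so the other three are the exact correction due to the jumps. As $r\to0$ their imaginary parts cancel and Eq. (1) is recovered. To our knowledge, Eqs. (15)–(17) are the first closed-form aged arcsine laws for Lévy flights.

***Strong aging.*** As $r\to\infty$, the Dirac peaks absorb all the probability. The rare windows that contain a crossing still have a limit law. With $\gamma=\min(1,1/\alpha)$, SM F shows that

$$
f_{\rm reg}(s,r)\sim K(r)\,\big(s^{\gamma-1}+\bar s^{\gamma-1}\big),\qquad
\frac{f_{\rm reg}(s,r)}{1-q_0-q_1}\longrightarrow\frac\gamma2\big(s^{\gamma-1}+\bar s^{\gamma-1}\big), \tag{18}
$$

where

$$
K(r)=\begin{cases}
\dfrac{\sin^2(\pi\rho)}{\pi\alpha\sin(\pi/\alpha)}\,r^{-1/\alpha}, & \alpha>1,\\[3mm]
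\dfrac{\sin^2(\pi\rho)}{\pi^2}\,\dfrac{\log r}{r}, & \alpha=1,\\[3mm]
\dfrac{\sin(\pi\alpha\rho_+)\sin(\pi\alpha\rho_-)}{\pi\alpha\sin(\pi\alpha)}\,\dfrac1r, & \alpha<1 .
\end{cases} \tag{19}
$$

The asymmetry changes how often a crossing occurs, but it drops out of the conditional law. That law is symmetric under $s\leftrightarrow1-s$ even when all large jumps have the same sign. It is U-shaped for $\alpha>1$ and uniform for $\alpha\le1$.

***Joint Law at Two Times.*** The aged law averages over the past, and the autocorrelation keeps only one moment of it. The full dependence is also explicit. The pair $(T_n/n',\tau/n')$ converges in distribution to a pair $(A,B)$. For $0<u<r$ and $0\le s<1$ (SM G),

$$
\frac{\mathbb P(A\in du,\,B\le s)}{du}=\frac{\varrho(u)}2-\frac1{\pi\alpha}\int_0^\infty dx\;\mathrm{Im}\big[g_+(ux)\,g_-((r-u)x)\,m_+(\bar sx)\,m_-(sx)\big]. \tag{20}
$$

Here $\varrho(u)=\pi^{-1}\sin(\pi\rho)\,u^{\rho-1}(r-u)^{-\rho}$ is the density of $A$. At $s=0$, Eq. (20) gives the weight of the line $B=0$. At $s=1$, its right side equals $\varrho(u)$ minus the weight of the line $B=1$. Between these lines, the joint density is

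$$
f_2(u,s;r)=\frac1{\pi\alpha}\,\mathrm{Im}\int_0^\infty dx\;x\,g_+(ux)\,g_-((r-u)x)\,W_s(x). \tag{21}
$$

The past enters only through $g_+g_-$, and the observation window only through $W_s$. The convolution of $g_+$ and $g_-$ is $e^{-wx}$, so integrating over $u$ returns Eq. (10).

***Conclusion.*** We have solved the aged occupation-time problem for jump processes in every stable class. The density is the single integral (12), and it is elementary for infinitely many Lévy flights. The same approach gives the strong-aging law, the two-time joint density and the distribution at any number of times. The local limit theorem is proved for one aged window. For joint laws we establish convergence in distribution, and local versions remain open.

---

## Supplemental Material

Fix $0<\delta<\min(1,1/\alpha)$. The letter $C$ denotes constants, and $c_\pm(x)=\langle e^{iZ_x^\pm}\rangle-1$.

### A. The phase and the functions $m_\pm$, $g_\pm$

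For $z>0$, the Wiener–Hopf factorization [18] gives

$$
\phi_\pm(z)=\exp\int_0^\infty e^{-zx}c_\pm(x)\frac{dx}x,\qquad \phi_+(z)\phi_-(z)=\frac z{z+w}. \tag{S1}
$$

Let $e_z$ be an independent exponential time of rate $z$. Darling's integral [13], in the form used in Ref. [15], states that for $\mathrm{Im}\,\zeta>0$,

$$
\log\big\langle e^{i\zeta\overline Z_{e_z}}\big\rangle=-\frac{\zeta}{2\pi i}\int_{-\infty}^\infty\frac{\log[1+\Psi(k)/z]}{k(k-\zeta)}\,dk .
$$

Letting $\zeta\to1$, Plemelj's formula gives Eq. (7) for $\phi_+$. Equation (S1) then gives it for $\phi_-$.

In any closed subsector of $|\arg z|<\pi-|\arg w|$, the argument of $\Psi(k)/z$ stays away from $\pm\pi$. So $\theta$ is analytic there, and $|\log(1+\Psi/z)|\le C|\Psi/z|^\delta$. Near $k=1$, the $k$-derivative of this logarithm is at most $C\min(1,1/|z|)$. It follows that $\theta(z)=O(|z|^{-\delta})$ at infinity.

For $|z|\le1$, the region $|k|>1/2$ contributes $O(1)$ to $\mathrm{Im}\,\theta$, so

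$$
\mathrm{Im}\,\theta=-\frac1{2\pi}\int_0^{1/2}\Big[\arg\Big(1+\frac{wk^\alpha}z\Big)-\arg\Big(1+\frac{\bar wk^\alpha}z\Big)\Big]\frac{dk}k+O(1).
$$

The bracket is $O(k^\alpha/|z|)$ for $k^\alpha<|z|$, and $2\arg w+O(|z|/k^\alpha)$ otherwise. Since $\arg w=-\pi\alpha(\rho-\frac12)$, we get $\mathrm{Im}\,\theta=(\rho-\frac12)\log(1/|z|)+O(1)$. Hence, throughout the subsector,

$$
|\phi_\pm-1|\le C|z|^{-\delta},\qquad|\phi_\pm|\le C\min(1,|z|^{\rho_\pm}). \tag{S2}
$$

These bounds justify the Laplace inversions (8) and allow $\mathcal C$ to be collapsed onto two rays. In the integral for $m_\pm'$ we may replace $\phi_\pm$ by $\phi_\pm-1$, because $\int_{\mathcal C}e^{zx}dz=0$. Therefore

$$
|m'_\pm(x)|\le C\min(x^{\delta-1},x^{-1-\rho_\pm}),\qquad|g_\pm(x)|\le C\min(x^{\rho_\pm-1},x^{-1}). \tag{S3}
$$

The Laplace transform of $m_\pm'$ is $\phi_\pm-1$. Differentiating Eq. (S1) in $z$ and inverting gives

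$$
x\,m_\pm'(x)=c_\pm(x)+\int_0^xc_\pm(x-y)\,m_\pm'(y)\,dy . \tag{S4}
$$

### B. Local limit theorem

We treat the sign $+$ and omit it. The other sign is identical. Let $k>0$, $h=k^\alpha$, $d_0=1$ and $c_l=\langle e^{ikX_l^+}\rangle-1$. Equation (2) gives $\sum_j\xi^jd_j=\exp\sum_l\xi^lc_l/l$, and so

$$
j\,d_j=\sum_{l=0}^{j-1}c_{j-l}\,d_l . \tag{S5}
$$

*Uniform bound.* By Eq. (6), $|1-\tilde p(v)^l|\le\min(2,Cl|v|^\alpha)$ for all $v$. Therefore

$$
\langle|X_l|^{\alpha\delta}\rangle=C\int_0^\infty\frac{1-\mathrm{Re}\,\tilde p(v)^l}{v^{1+\alpha\delta}}\,dv\le Cl^\delta .
$$

Since $|e^{iy}-1|\le2|y|^{\alpha\delta}$, it follows that $|c_l|\le C(lh)^\delta$. Expanding the exponential and using Eq. (S5),

$$
\sum_{l\le j}|d_l|\le\exp\sum_{l\le j}\frac{|c_l|}l\le e^{C(jh)^\delta},\qquad|j\,d_j|\le C(jh)^\delta e^{C(jh)^\delta}. \tag{S6}
$$

*Pointwise limit.* Let $k\to0$ and $jh\to x>0$. Whenever $lh\to y\ge0$, the functional limit theorem gives $c_l\to c_+(y)$ and $m_l\to m_+(y)$. In particular, $c_l-c_+(lh)\to0$ uniformly for bounded $lh$.

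Consider the complex measure with mass $d_l$ at the point $lh$. Its distribution function converges to $m_+$, and its total variation is bounded on compact sets by Eq. (S6). By Helly's theorem, the right side of Eq. (S5) converges to the right side of Eq. (S4). Thus

$$
j\,d_j\longrightarrow x\,m_+'(x). \tag{S7}
$$

*Passage to the limit in Eq. (9).* Choose $\epsilon>0$ such that $|\tilde p(k)|\le e^{-k^\alpha/2}$ on $(0,\epsilon]$.

A bounded density has $\tilde p\in L^2$ and $\sup_{k\ge\epsilon}|\tilde p|<1$. The bracket in Eq. (9) has modulus at most $2$. The region $k>\epsilon$ therefore contributes an amount exponentially small in $n$.

For $k\le\epsilon$, set $x=n'k^\alpha$, so that $dk/k=dx/(\alpha x)$. Then $\tilde p^{\,n+1}\to e^{-rwx}$. By Eq. (S7), $n'd^+_{t'}\to x\,m_+'(\bar sx)$ and $n'd_t^-\to x\,m_-'(sx)$. By Eq. (S6), $n'$ times the integrand is bounded by $Cx^{\delta-1}e^{Cx^\delta-rx/4}$, which is integrable because $0<\delta<1$. Dominated convergence proves Eq. (10).

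### C. Reduction to a single integral

Let $(G_1,G_2)$ be $(m_+',m_-)$ or $(m_+,m_-')$, and let hats denote Laplace transforms. With $z,z'$ as in Eq. (12),

$$
\int_0^\infty e^{-rwx}G_1(\bar sx)\,G_2(sx)\,dx=\frac1{2\pi s\bar s}\int_{-\infty}^\infty\hat G_1(z)\,\hat G_2(z')\,dy .
$$

To see this, note that $e^{-rwx/2}G_1(\bar sx)$ and $e^{-rwx/2}G_2(sx)$ are integrable on $x>0$, and one of them is bounded. Their cross-correlation is therefore continuous and integrable. Its Fourier transform is $O(|y|^{-1-\delta})$ by Eq. (S2), so Fourier inversion holds at zero lag.

Subtracting the two cases, the integral $I=\int_0^\infty e^{-rwx}W_s\,dx$ satisfies

$$
2\pi s\bar s\,I=\int_{-\infty}^\infty dy\,\Big[\frac{z-z'}{zz'}\,\phi_+(z)\phi_-(z')+\frac{\phi_+(z)}z-\frac{\phi_-(z')}{z'}\Big]. \tag{S8}
$$

Now repeat the computation with both $m_\pm$ replaced by $m_0(x)=\langle e^{-wUx}\rangle$, where $U$ has the density (1). Both $\phi_\pm$ are then replaced by $\phi_0=\sqrt z/\sqrt{z+w}$. With $U'$ an independent copy of $U$, the integral $I$ becomes

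$$
I_0=\Big\langle\frac{U'-U}{r+\bar sU+sU'}\Big\rangle .
$$

This is real, so $\mathrm{Im}\,I=\mathrm{Im}(I-I_0)$.

The functions $(\phi_\pm-\phi_0)/z$ are analytic and $O(|z|^{-1-\delta})$ in the right half-plane. Their integrals along vertical lines therefore vanish. Only the first term of Eq. (S8) survives in $I-I_0$, and it gives Eq. (12).

For $w=1$, the change $y\to-y$ conjugates $z$, $z'$, $\theta(z)$ and $\theta(z')$. The cosine and sine parts of the exponential then both have real integrals. Taking the imaginary part gives Eq. (13).

### D. Dirac weights

By Eq. (4) and the functional limit theorem, $\mathbb P(\tau\le t)$ converges, when $t<n'$ and $t/n'\to s\in[0,1]$, to

$$
H(s)=\mathbb P\big(Z_r+\overline{Z'}_{\bar s}+\underline{Z''}_s<0\big)=\frac12-\frac1{\pi\alpha}\int_0^\infty\frac{dx}x\,\mathrm{Im}\big[e^{-rwx}m_+(\bar sx)\,m_-(sx)\big],
$$

where $Z'$ and $Z''$ are independent copies of $Z$. The function $H$ is continuous on $[0,1]$, and $H'=f_{\rm reg}$ on $(0,1)$. So the only singular parts are $q_0=H(0)$ and $q_1=1-H(1)$.

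Differentiating in $r$ gives $q_0'=\mathrm{Im}\,\phi_+(rw)/(\pi\alpha r)$ and $q_1'=-\mathrm{Im}\,\phi_-(rw)/(\pi\alpha r)$. Both weights vanish as $r\to0$, because $\underline Z_1<0<\overline Z_1$ almost surely. This proves Eq. (14).

### E. Elementary cases

For $\alpha=2/(2N+1)$ and $\rho=1/2$, Doney's formula ([14]; Corollary 1 of [15]) reads

$$
\big\langle e^{-\zeta\overline Z_{e_1}}\big\rangle=\frac{\prod_{j=0}^{N-1}\big(1-\zeta^\alpha e^{i\pi\alpha(2j+1-N)}\big)}{1+(-1)^N\zeta}.
$$

By scaling, $\phi_+(z)$ is its value at $\zeta=-iv^{-2N-1}$, where $v=\sqrt z$. Thus

$$
\frac{\phi_+}v=\frac{\prod_{l=1}^N(v^2-\bar b_l^{\,2})}{v^{2N+1}-i(-1)^N}=\frac{\prod_{l=1}^N(v+\bar b_l)}{\prod_{j=0}^N(v+b_j)}=\sum_{j=0}^N\frac{a_j}{v+b_j}.
$$

The second equality holds because the roots of the first denominator are $-b_0,\dots,-b_N$ and $\bar b_1,\dots,\bar b_N$. Inserting this into Eq. (14) gives $q_0$ in Eq. (15).

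Let $E(y)=e^{y^2}\mathrm{erfc}\,y$. The Laplace transform of $E(b\sqrt x)$ is $1/[v(v+b)]$. Hence $m_+(x)=\sum_ja_jE(b_j\sqrt x)$, and $m_-=\overline{m_+}$ by symmetry. Define

$$
\Lambda(y)=\int_0^\infty\frac{e^{-rx}E(y\sqrt x)}{\sqrt{\pi x}}\,dx=\frac4\pi\int_0^\infty\!\!\int_0^\infty e^{-r\eta^2-\xi^2-2y\xi\eta}\,d\xi\,d\eta,\qquad
P=\int_0^\infty e^{-rx}E(b\sqrt{\bar sx})\,E(c\sqrt{sx})\,dx .
$$

The Gaussian integral gives the expression for $\Lambda$ in Eq. (16). Since $\partial_xE(b\sqrt x)=b^2E(b\sqrt x)-b/\sqrt{\pi x}$, the pair $(b,c)$ contributes to the integral in Eq. (10) the amount

$$
F(b,c)=(b^2-c^2)P-\frac{b\,\Lambda(c\sqrt s)}{\sqrt{\bar s}}+\frac{c\,\Lambda(b\sqrt{\bar s})}{\sqrt s}.
$$

Integration by parts gives

$$
(r-\bar sb^2-sc^2)\,P=1-b\sqrt{\bar s}\,\Lambda(c\sqrt s)-c\sqrt s\,\Lambda(b\sqrt{\bar s}).
$$

Eliminating $P$ proves Eqs. (15) and (16). For $N=1$ we have $b_1=e^{i\pi/6}$, $a_0=e^{-i\pi/6}/\sqrt3$ and $a_1=\bar a_0$, which gives Eq. (17).

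### F. Strong aging

We have $c_\pm(x)=\langle\exp(ix^{1/\alpha}Z_1^\pm)\rangle-1$. For $\alpha>1$, $\langle Z_1^\pm\rangle=\pm\Gamma(1-\gamma)\,\mathrm{Re}(w^\gamma)/\pi$. For $\alpha=1$, $\mathbb P(\pm Z_1>y)\sim1/(\pi y)$. For $\alpha<1$, $\mathbb P(\pm Z_1>y)\sim C_\pm y^{-\alpha}/\Gamma(1-\alpha)$, with $C_\pm=|w|\sin(\pi\alpha\rho_\pm)/\sin(\pi\alpha)$. Hence, as $x\to0$,

$$
\frac{c_\pm(x)}x\sim\begin{cases}\pm i\langle Z_1^+\rangle\,x^{\gamma-1},&\alpha>1,\\ \pm(i/\pi)\log(1/x),&\alpha=1,\\ -C_\pm e^{\mp i\pi\alpha/2},&\alpha<1.\end{cases}
$$

By Eq. (S3), the convolution in Eq. (S4) is $O(x^\delta|c_\pm(x)|)$. So $m'_\pm(x)\sim c_\pm(x)/x$, while $m_\pm(x)\to1$. Together with Eq. (S3), this gives for all $x>0$ the bound $|m_\pm'|\le Cx^{\gamma-1}$ if $\alpha\ne1$, and $|m_\pm'|\le C(1+|\log x|)$ if $\alpha=1$.

Rescale $x\to x/r$ in Eq. (10). By dominated convergence, the leading term of $I$ is

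$$
i\langle Z_1^+\rangle\Gamma(\gamma)\,\frac{s^{\gamma-1}+\bar s^{\gamma-1}}{(rw)^{\gamma}},\qquad
\frac{2i\log r}{\pi rw},\qquad
\frac{C_-e^{i\pi\alpha/2}-C_+e^{-i\pi\alpha/2}}{rw}
$$

in the three cases respectively. Taking imaginary parts, with $\arg w=-\pi\alpha(\rho-\frac12)$, gives Eq. (19).

The same bounds dominate $f_{\rm reg}/K$ by an integrable function of $s$. Therefore $1-q_0-q_1\sim2K/\gamma$, which completes the proof of Eq. (18).

### G. Two-time law

The order statistic of the second window, measured from $X_n$, is independent of $(T_n,X_n)$. Let $A$ be the time spent positive by $Z$ on $[0,r]$. The functional limit theorem gives, for $0\le s<1$,

$$
\mathbb P(A\le u,\,B\le s)=\mathbb P\big(A\le u,\;Z_r+\overline{Z'}_{\bar s}+\underline{Z''}_s<0\big). \tag{S9}
$$

By Sparre Andersen's equivalence principle [2], the occupation time and the time of the maximum have the same joint law with the endpoint. The Wiener–Hopf factorization at the time of the maximum [18] then gives, for $z,z'>0$ and $x=k^\alpha$ with $k>0$,

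$$
\int_0^\infty dr\,\big\langle e^{-zA-z'(r-A)+ikZ_r}\big\rangle=z^{-\rho_+}\,z'^{-\rho_-}\,\phi_+(z/x)\,\phi_-(z'/x).
$$

Equivalent one-window transforms appear in Refs. [6,11]. Inverting in $z$ and $z'$,

$$
\big\langle e^{ikZ_r};\,A\in du\big\rangle=x\,g_+(ux)\,g_-((r-u)x)\,du .
$$

We multiply this by $m_+(\bar sx)\,m_-(sx)$ and apply the Gil-Pelaez formula conditionally on $A=u$. By Eq. (S9), the result is Eq. (20), with the integral understood as improper at $0$. The conditional probability is continuous in $s$ on $[0,1]$, which gives the weights of the lines $B=0$ and $B=1$.

By Eq. (S3), $x\,g_+(ux)\,g_-((r-u)x)$ is bounded in $x$, and $W_s$ has an integrable bound that is locally uniform in $s$. We may therefore differentiate Eq. (20) in $s$, which proves Eq. (21).
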